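# The accuracy of the Kronecker covariance MLE, down to its existence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n\ge3$ independent Gaussian $p\times q$ matrices with separable covariance $\Gamma\otimes\Sigma$, both factors unrestricted. We determine the risk of the maximum likelihood estimator (MLE) of each factor, up to universal constants, for all $(n,p,q)$ such that the MLE is almost surely unique. The expected relative spectral error of $\hat\Gamma$ has order $\log(1+p/\sqrt{\Delta+1})$, where $\Delta=npq-p^2-q^2+1$. In particular, the MLE is rate-optimal at any fixed factor above its existence threshold. The main new tool is a merging argument based on submodularity of the profile likelihood.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent centred Gaussian $p\times q$ matrices in which the $(i,r)$ and $(j,s)$ entries have covariance $\Gamma_{ij}\Sigma_{rs}$. The columns are $q$ parallel series.

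McCullagh [9] asked how information about $\Gamma$ accumulates as series are added when $\Sigma$ is arbitrary. For $n=1$ and a one-parameter $\Gamma$, he found that the information in the profile likelihood is proportional to $q(p-q)$, the dimension of the maximal invariant. It rises and then falls to zero.

We study the model in which $\Gamma$ is also unrestricted, so that replicates are needed. The corresponding dimension count is
$$\Delta=q(np-q)-(p^2-1)=npq-p^2-q^2+1 .$$
We show that this number governs the finite-sample error of the MLE.

The factors are identified only up to scale. Write $\kappa$ for the ratio of the largest to the smallest eigenvalue, and define
$$R_n(p,q)=\mathbb E\log\kappa(\Gamma^{-1/2}\hat\Gamma\,\Gamma^{-1/2}).$$
If $\Gamma$ and $\hat\Gamma$ have determinant one, this loss is within a factor 2 of the Thompson distance $\|\log(\Gamma^{-1/2}\hat\Gamma\Gamma^{-1/2})\|_{op}$. By equivariance, $R_n$ does not depend on $(\Gamma,\Sigma)$. The risk of $\hat\Sigma$ is $R_n(q,p)$.

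### Previous results

*Existence.* Following Drton, Kuriki and Hoff [5], Derksen and Makam [3, Theorem 1.1] determined when the MLE exists and is unique almost surely. For $n\ge3$ their criterion is $\Delta\ge0$. For $n\le2$ it holds only if $p=q=1$, or if $n=2$ and $|p-q|=1$. These results give no error bounds.

*Accuracy.* Let $p\le q$. Franks, Oliveira, Ramachandran and Walter [7] obtained Thompson errors $O(\sqrt{p/nq}\,\log p)$ and $O(\sqrt{q/np}\,\log p)$ when $n\ge C(q/p)\max(\log q,\log^2p)$. He and Cheng [8] removed the logarithms. When $n\ge Cq/p$, their argument gives the rates $\sqrt{p/nq}$ and $\sqrt{q/np}$ for the determinant-normalized factors. These rates are minimax optimal even if the other factor is known [7, 8].

Both proofs work near the true parameter and require a sufficiently large constant $C$. They do not cover small $n$, the range $q>np/2$ where McCullagh's anomaly appears, or the approach to the existence threshold.

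### New results

**Theorem 1.** There are universal constants $c,C>0$ such that, for all $n\ge3$, $p\ge2$ and $q\ge1$ with $\Delta\ge0$,
$$c\log\Big(1+\frac p{\sqrt{\Delta+1}}\Big)\le R_n(p,q)\le C\log\Big(1+\frac p{\sqrt{\Delta+1}}\Big).$$

Call $(p,q)$ **$\varepsilon$-regular** if $p^2+q^2\le(1-\varepsilon)npq$.

**Theorem 2.** Let $n\ge3$ and let $(p,q)$ be $\varepsilon$-regular, with $\varepsilon>0$. With probability at least $1-C_\varepsilon e^{-c_\varepsilon\min(p,q)}$,
$$\log\kappa(\Gamma^{-1/2}\hat\Gamma\Gamma^{-1/2})\le C_\varepsilon\sqrt{\frac p{nq}},\qquad \log\kappa(\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2})\le C_\varepsilon\sqrt{\frac q{np}}.$$

These theorems have the following consequences.

- The threshold for optimal rates is $n\approx p/q+q/p$, with the same leading constant as the existence threshold. Three square matrices give bounded error in every dimension.
- The risk of $\hat\Gamma$ tends to zero if and only if $\Delta/p^2\to\infty$.
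- McCullagh's anomaly holds for the risk itself. The risk has order $1/n$ at $q\approx np/2$, and then deteriorates as series are added. It has order $\log p$ when $\Delta=0$, for example when $n=3$ and $(p,q)=(3,8),(8,21),(21,55),\dots$.
- If $2p\le nq$, keeping only $\min(q,\lfloor np/2\rfloor)$ series gives risk of order $\sqrt{p/(n\min(q,np))}$ for every $n\ge3$. This is the order of the minimax lower bound in [7].

We do not treat the remaining family $n=2$, $|p-q|=1$.

Sections 3 and 4 handle bounded $n$ by a non-perturbative argument and are the core of the paper. Section 5 handles large $n$ by adapting the method of [8] to the Grassmannian. Section 6 reaches the existence threshold through an exact recursion, which also gives the lower bound.

## 2. The profile likelihood

From now on $\Gamma=I$, $\Sigma=I$ and $N=npq$. We write $\tau$ for the normalized trace, $\|\cdot\|_1$ for the trace norm, and $\tilde A=I_n\otimes A$.

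We use standard facts on positive definite matrices [1, Chapters 4 and 6]. The expression $\|\log(A^{-1/2}BA^{-1/2})\|$ is a metric for the trace norm and for the Frobenius norm. In the Frobenius case it dominates $\|\log A-\log B\|_F$, its geodesics are $s\mapsto g^Te^{sX}g$, and order intervals are geodesically convex.

Stack the data into an $np\times q$ standard Gaussian matrix $Y$. Note that $\Delta\ge0$ implies $q\le np$. For positive definite $p\times p$ matrices $A$, put
$$G_Y(A)=\frac{Y^T\tilde AY}{np},\qquad F_Y(A)=\log\det G_Y(A)-\frac qp\log\det A .$$
Maximizing the likelihood over $\Sigma$ shows that $\hat\Gamma^{-1}$ minimizes $F_Y$ and that $\hat\Sigma=G_Y(\hat\Gamma^{-1})$.

For a subspace $W\subset\mathbb R^{np}$ with orthonormal frame $U$, put
$$f_W(A)=\log\det(U^T\tilde AU)-\frac{\dim W}p\log\det A .$$
This function is scale invariant and vanishes at $I$.

Write $Y=\sqrt{np}\,US^{1/2}$ with $S=G_Y(I)$. The frame $U$ is uniform and independent of the normalized Wishart matrix $S$. If $W$ is its span, then $F_Y=f_W+\log\det S$. So $\hat\Gamma$ depends only on $W$, and
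$$\hat\Sigma=S^{1/2}HS^{1/2},\qquad H=U^T(I_n\otimes\hat\Gamma^{-1})U.\tag{1}$$

Any two positive definite matrices can be written as $A=g^Te^{\operatorname{diag}a}g$ and $B=g^Te^{\operatorname{diag}b}g$. Define $A\wedge B$ and $A\vee B$ by taking the coordinatewise minimum and maximum of $a$ and $b$. Equivalently, $A\wedge B=A^{1/2}\min(I,A^{-1/2}BA^{-1/2})A^{1/2}$. We have $A\wedge B\preceq A$ and $A\wedge B\preceq B$.

**Lemma 3.**

(a) $f_{W^\perp}(A^{-1})=f_W(A)$. Hence $\hat\Gamma$ for the shape $(p,np-q)$ has, up to scale, the law of $\hat\Gamma^{-1}$ for $(p,q)$.

(b) $f_W(g^TAg)=f_W(g^Tg)+f_{\tilde gW}(A)$.

(c) Let $X$ be symmetric, $\phi(s)=f_W(e^{sX})$, and $P$ the orthogonal projection onto $e^{s\tilde X/2}W$. Then
$$\phi'=\operatorname{tr}(P\tilde X)-\tfrac{\dim W}{p}\operatorname{tr}X,\qquad \phi''=\|P^\perp\tilde XP\|_F^2,\qquad|\phi'''|\le(\lambda_{\max}(X)-\lambda_{\min}(X))\,\phi''.$$

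(d) $f_W(A\wedge B)+f_W(A\vee B)\le f_W(A)+f_W(B)$.

Part (a) is the castling symmetry, used for algebraic questions about the MLE in [4]. The geodesic convexity in (c) goes back to [11].

*Proof.* Part (a) is Jacobi's complementary minor identity, and (b) is a change of frame.

For (c), we have $dP/ds=\frac12(P^\perp\tilde XP+P\tilde XP^\perp)$. Write $\tilde X=\begin{pmatrix}a&b\\b^T&d\end{pmatrix}$ relative to $P$ and $P^\perp$. Differentiating gives $\phi''=\operatorname{tr}(bb^T)$ and $\phi'''=\operatorname{tr}(d\,b^Tb)-\operatorname{tr}(a\,bb^T)$.

For (d), let $X=\sum x_jE_j$ with orthogonal rank-one projections $E_j$. Then
$$\|P^\perp\tilde XP\|_F^2=\tfrac12\|[\tilde X,P]\|_F^2=\sum_{j<k}w_{jk}(x_j-x_k)^2,\qquad w_{jk}=\|\tilde E_jP\tilde E_k\|_F^2.\tag{2}$$
By (b) and (c), the function $x\mapsto f_W(g^Te^{\operatorname{diag}x}g)$ therefore has nonpositive mixed second derivatives everywhere. So it is submodular. ∎

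**Lemma 4.** If $\Delta\ge0$ and $q\ge2$, then
$$c\sqrt{\frac q{np}}\le R_n(q,p)\le R_n(p,q)+2\log\frac{np}{np-q+1}+5 .$$

*Proof.* By (1), $\kappa(\hat\Sigma)\le\kappa(\hat\Gamma)\kappa(S)$. Chen and Dongarra [2] prove $\frac12\mathbb E\log\kappa(S)<\log\frac{np}{np-q+1}+2.258$. This gives the upper bound.

Let $u,v$ be top and bottom unit eigenvectors of $S$. The extreme eigenvalues of $\hat\Sigma$ are the extrema of $x^TSx/x^TH^{-1}x$, so
$$\log\kappa(\hat\Sigma)\ge\log\kappa(S)-\log u^TH^{-1}u+\log v^TH^{-1}v .$$
Given $H$, both directions are uniform. Hence $R_n(q,p)\ge\mathbb E\log\kappa(S)$.

Finally, $\log\kappa(S)\ge|Se_1-S_{11}e_1|/\|S\|_{op}$. The numerator has the law of $\chi_{np}\chi_{q-1}/(np)$ with independent factors. With probability at least $1/2$, it is at least $c\sqrt{q/np}$ and $\|S\|_{op}\le C$. ∎

## 3. Global coercivity

**Proposition 5.**

(a) If $p^2+q^2<N$, then $\mathbb E\log^2\kappa(\hat\Gamma)\le CN^{10}$, with $C$ universal.

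(b) Fix $n$ and $\varepsilon$. There are $c,C>0$ such that, for all $\varepsilon$-regular $(p,q)$ with $p$ large, the following holds with probability at least $1-e^{-p^2}$: $F_Y(I)\le Cp$, and
$$F_Y(A)\ge c\big(\|\log A\|_1+\|\log G_Y(A)\|_1\big)-Cp\quad\text{whenever }\det A=1.\tag{3}$$

We call $Y$ **good** if the conclusion of (b) holds.

*Proof.* **Step 1: a first-moment bound.** Let $A$ and $G$ be positive definite of sizes $p$ and $q$, with log-eigenvalues $a_j$ and $g_k$. Put
$$x(t)=\tfrac1p\#\{j:a_j>t\},\qquad z(t)=\tfrac1q\#\{k:g_k>t\},$$
$$Q=Nx(1-z)-p^2x(1-x)-q^2z(1-z).$$
Define $T(A,G)=\operatorname{tr}(G^{-1}Y^T\tilde AY)$ and
$$J(A,G)=\int Q\,dt=n\sum_{j,k}(a_j-g_k)_+-\sum_{j<k}|a_j-a_k|-\sum_{j<k}|g_j-g_k| .$$

In polar coordinates, the congruence-invariant measure is $dA=\prod_{j<k}2\sinh(|a_j-a_k|/2)\,da\,dO$, where $dO$ is Haar probability measure. Its density is at most $\exp(\frac12\sum_{j<k}|a_j-a_k|)$. Also,
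$$\mathbb Ee^{-T/2}=\prod_{j,k}(1+e^{a_j-g_k})^{-n/2}\le \exp\Big(-\frac n2\sum_{j,k}(a_j-g_k)_+\Big).$$
Set $\eta=1/(12N^4)$ and define $\Xi$ by
$$e^\Xi=\iint \exp\Big(\frac{J-T}2-\eta\|a\|_1-\eta\|g\|_1\Big)\,dA\,dG .$$
The two preceding bounds give $\mathbb Ee^\Xi\le(2/\eta)^{p+q}$.

The set $\{A':e^{-1}A\preceq A'\preceq eA\}$ has measure at least $e^{-Cp^2}$. To see this, take $A=I$ by invariance and restrict $a_j$ to $[\frac{j-1}p,\frac{2j-1}{2p}]$. On the product of these sets around $A$ and $G$, the quantity $T$ grows by a factor of at most $e^2$. Each ordered log-eigenvalue moves by at most 1, so $J$ moves by at most $3N$. Hence, simultaneously for all $A$ and $G$,
$$J\le e^2T+2\Xi+CN+2\eta(\|a\|_1+\|g\|_1).$$
Both $J$ and $T$ are invariant under a common rescaling of $A$ and $G$. We may therefore replace the last bracket by
$$\nu=\min_t\Big(\sum_j|a_j-t|+\sum_k|g_k-t|\Big).$$

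**Step 2: localization.** Take $G=G_Y(A)$. Then $T=N$ and
$$\int(z-x)\,dt=F_Y(A)/q.\tag{4}$$
Given an interval $\mathcal I$, clip all $a_j$ and $g_k$ to its closure, keeping the eigenvectors. This replaces $J$ by $\int_{\mathcal I}Q\,dt$ and does not increase $\nu$. It increases $T$ by at most $\|Y\|_F^2$, since each clipped difference is at most $(a_j-g_k)_+$. So, for every $A$ and every interval $\mathcal I$,
$$\int_{\mathcal I}Q\,dt\le Z+2\eta\nu,\qquad Z:=C(N+\|Y\|_F^2+\Xi_+).\tag{5}$$
We will also use the identity
$$Q=(N-p^2-q^2)\,x(1-z)+(x-z)w,\qquad w=p^2x+q^2(1-z)\in[0,N].\tag{6}$$

**Step 3: proof of (a).** Take $A=\hat\Gamma^{-1}$. The integral (4) is then at most $F_Y(I)/q\le\log(\|Y\|_F^2/N)\le Z$.

Let $\Lambda$ be the length of the smallest interval containing all $a_j$ and $g_k$. This interval splits into at most $p+q$ pieces on which $(x,z)$ is constant and differs from $(0,0)$ and $(1,1)$.

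On pieces with $x\ge z$, (6) gives $Q\ge1/(pq)$. By (5), their total length $\Lambda_+$ is at most $N^2(Z+2\eta\nu)$. On the other pieces $z-x\ge1/(pq)$, so by (4) their total length is at most $pq(Z+\Lambda_+)$. Thus $\Lambda\le3N^3(Z+2\eta\nu)$.

Since $\nu\le N\Lambda$, we get $\log\kappa(\hat\Gamma)\le\Lambda\le6N^3Z$. The bound on $\mathbb Ee^\Xi$ gives $\mathbb EZ^2\le CN^4$, which proves (a).

**Step 4: proof of (b).** Here $p/n\le q\le np$. By Markov's inequality and a $\chi^2$ tail bound, $Z\le Cp^2$ with probability at least $1-e^{-p^2}$. On this event $F_Y(I)\le Cp$.

Since $x$ and $z$ are monotone, the line splits into $O(1/\varepsilon)$ intervals $\mathcal I$ on each of which $w$ varies by at most $\varepsilon N/2$. Put $w_{\mathcal I}=\inf_{\mathcal I}w+\varepsilon N/2\in[\varepsilon N/2,2N]$. Using $(x-z)_+\le x(1-z)$ in (6), we obtain
$$Q\ge\tfrac12\varepsilon N\,x(1-z)+w_{\mathcal I}(x-z)\quad\text{on }\mathcal I .$$
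Divide by $w_{\mathcal I}$, integrate, and sum over the intervals. By (4) and (5),
$$\frac\varepsilon4\int x(1-z)\,dt\le\frac{F_Y(A)}q+C+\frac{C\eta\nu}N .$$
It follows that
$$\gamma:=\frac1{pq}\sum_{j,k}|a_j-g_k|=2\int x(1-z)\,dt+\frac{F_Y(A)}q\le\Big(\frac8\varepsilon+1\Big)\frac{F_Y(A)}q+C+\frac{C\eta\nu}N .$$
If $\sum a_j=0$, Jensen's inequality gives $\|g\|_1\le q\gamma$, and then $\|a\|_1\le2p\gamma$. So $\nu\le(2p+q)\gamma$, and for large $p$ the last term is absorbed by the left side. This proves (3). ∎

## 4. A bounded number of samples

In this section constants may depend on $n$ and $\varepsilon$, and $p$ is large.

Inequality (3) controls only the average size of the log-eigenvalues. To control the extreme ones, we show that a single new series is very unlikely to have a large effect on the likelihood. If it often did, we could append of order $p$ such series at once and merge the matrices witnessing their effects. The result would violate (3) for the enlarged data.

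Write $D(A)=f_W(A)-\min f_W=F_Y(A)-\min F_Y$. For good $Y$ the minimum is attained.

**Lemma 6 (merging).** Let $Y$ be good and let $m$ be a power of 2. Let $A_1,\dots,A_m$ have determinant one, and put $\mathcal D=\sum_\ell D(A_\ell)$. Then there are a matrix $A_*$ of determinant one and numbers $t_\ell$ such that
$$D(A_*)\le\mathcal D,\qquad A_*\preceq e^{t_\ell}A_\ell,\qquad\sum_\ell t_\ell\le Cm(1+\mathcal D/p).$$

*Proof.* Let $A_0$ be a minimizer of determinant one. Goodness gives $\|\log A_0\|_1\le Cp$. Change variables by $A=A_0^{1/2}BA_0^{1/2}$, and keep the name $D$. By Lemma 3(b), $D$ is then the function $f$ of another subspace. It is nonnegative and vanishes at $I$. By (3) and the triangle inequality,
$$D(B)\ge c\|\log B\|_1-Cp\qquad(\det B=1).\tag{7}$$
By Lemma 3(d), both $D(B\wedge B')$ and $D(B\vee B')$ are at most $D(B)+D(B')$. Taking $B'$ scalar shows that clipping the spectrum does not increase $D$.

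Let $h=\lfloor p/4\rfloor$. Call $B$ *pinned* if $B\preceq I$ and $\operatorname{rank}(I-B)\le h$. For any $B$, let $e^{-t(B)}$ be its $(h+1)$-th smallest eigenvalue, and set
$$\operatorname{pin}B=(e^{t(B)}B)\wedge I .$$
This matrix is pinned, $\operatorname{pin}B\preceq e^{t(B)}B$, and $D(\operatorname{pin}B)\le D(B)$.

We claim that if $B$ is the meet of two pinned matrices, then
$$t(B)\le C\big(\sqrt{D(B)/p}+D(B)/p\big).\tag{8}$$
Indeed, $B\preceq I$, and $B$ is the identity on the intersection of the two fixed spaces. That intersection has dimension at least $p/2$. Suppose $t=t(B)>0$, and let $X=\max(\log B,-t)/t$. The spectrum of $X$ lies in $[-1,0]$. At least $p/4$ eigenvalues equal $-1$, and at least $p/2$ equal $0$.

Let $\phi(s)=D(e^{sX})$, so that $\phi(0)=\phi'(0)=0$. By (7), $\phi(s_0)\ge p$ for some constant $s_0$. By Lemma 3(c),
$$e^{-s}\phi''(0)\le\phi''(s)\le e^s\phi''(0)\qquad(s\ge0).$$
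The upper inequality gives $\phi''(0)\ge e^{-s_0}p$. The lower one then gives $D(B)\ge\phi(t)\ge cp\min(t,t^2)$. This proves (8).

Now place $\operatorname{pin}B_\ell$ at the leaves of a complete binary tree. By (7), $t(B_\ell)\le C(1+D(B_\ell)/p)$. At each internal node $v$, take the meet of the two children and pin it. Call the shift used $t_v$.

The $D$-values of the meets on any one level sum to at most $\mathcal D$. Level $i$ has $m/2^i$ nodes, each above $2^i$ leaves. By (8) and Cauchy–Schwarz,
$$\sum_i2^i\sum_{v\text{ on level }i}t_v\le C\sum_{2^i\le m}\Big(\sqrt{2^im\mathcal D/p}+2^i\mathcal D/p\Big)\le Cm(1+\mathcal D/p).$$

Multiply the root by $e^{t_*}$ so that its determinant is one. At least $3p/4$ of its log-eigenvalues then equal $t_*$, so (7) gives $t_*\le C(1+\mathcal D/p)$. Undo the change of variables to obtain $A_*$, and take $t_\ell=t(B_\ell)+\sum_{v\text{ above }\ell}t_v+t_*$. ∎

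**Proposition 7 (one more series).** Let $(p,r)$ be $\varepsilon$-regular. Let $W\subset W^+$ be a uniformly random pair of subspaces of $\mathbb R^{np}$ of dimensions $r$ and $r+1$. There are constants $\alpha,K>0$ such that, with probability at least $1-Ce^{-cp}$,
$$(1+\alpha)\big(f_W(A)-f_{W^+}(A)\big)\le f_W(A)-\min f_W+K\quad\text{for all }A.\tag{9}$$

*Proof.* Let $W$ be spanned by an $np\times r$ Gaussian matrix $Y$. Let $W^+$ be obtained by adding an independent Gaussian column $y$. Put
$$\sigma_y(A)=\frac1{np}\min_{w\in W}(y-w)^T\tilde A(y-w).$$
This function of $A$ is monotone and homogeneous of degree one. For $\det A=1$, the Schur complement formula gives
$$f_W(A)-f_{W^+}(A)=\log\sigma_y(I)-\log\sigma_y(A).\tag{10}$$
Call $y$ *bad* for $Y$ if some $A$ of determinant one satisfies
$$-(1+\alpha)\log\sigma_y(A)>D(A)+K .$$

Let $m\in(\beta p/2,\beta p]$ be a power of 2. Here $\beta\le1$ is a constant small enough that $(p,r+m)$ is $\varepsilon/2$-regular. Define goodness using Proposition 5(b) with parameter $\varepsilon/2$, so that its constants $c,C$ do not depend on $\beta$.

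*Claim.* For suitable $\alpha,\beta,K$, if $Y$ and $Y^+=[Y,y_1,\dots,y_m]$ are both good, then some $y_\ell$ is not bad.

Suppose that all are bad, with witnesses $A_\ell$. Put $L=-\sum_\ell\log\sigma_{y_\ell}(A_\ell)$ and $\mathcal D=\sum_\ell D(A_\ell)$. Then
$$(1+\alpha)L>\mathcal D+Km.\tag{11}$$
Take $A_*$ from Lemma 6. Let $e^{-\Lambda}$ be the determinant of the $m\times m$ Schur complement of $G_Y(A_*)$ in $G_{Y^+}(A_*)$. The diagonal entries of this complement are $\sigma_{y_\ell}(A_*)\le e^{t_\ell}\sigma_{y_\ell}(A_\ell)$. Hadamard's inequality gives
$$\Lambda\ge L-Cp-C\beta\mathcal D .$$
The inverse of the Schur complement is a principal submatrix of $G_{Y^+}(A_*)^{-1}$. By interlacing, $\Lambda\le\|\log G_{Y^+}(A_*)\|_1$. Goodness of both matrices now gives
$$c\Lambda-Cp\le F_{Y^+}(A_*)=F_Y(A_*)-\Lambda\le Cp+\mathcal D-\Lambda .$$
Therefore $(1+c)L\le(1+C\beta)\mathcal D+Cp$.

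Choose $\alpha=c/2$. Then choose $\beta$ so small that $(1+\alpha)(1+C\beta)\le1+c$. We obtain $(1+\alpha)L\le\mathcal D+Cp$. This contradicts (11) if $K\ge2C/\beta$, and the claim follows.

Let $\pi(Y)$ be the conditional probability that $y$ is bad. Taking the $y_\ell$ independent Gaussian, the claim gives
$$\mathbb E\big[\mathbf 1_{Y\text{ good}}\,\pi(Y)^m\big]\le\mathbb P(Y^+\text{ is not good})\le e^{-p^2}.$$
By Jensen's inequality, $\mathbb P(Y\text{ good},\ y\text{ bad})\le e^{-p^2/m}\le e^{-p}$. Also, $\sigma_y(I)\le4$ with probability at least $1-e^{-cp}$. So (9) follows from (10), after increasing $K$. ∎

**Proposition 8.** If $(p,q)$ is $\varepsilon$-regular, then $\kappa(\hat\Gamma)\le C$ and $\kappa(\hat\Sigma)\le C$ with probability at least $1-Ce^{-cp}$.

*Proof.* Small $p$ is covered by increasing $C$. Let $W$ be the span of the first $q-1$ columns, $y$ the last column, and $W^+$ the span of all columns. For large $p$, both $(p,q-1)$ and $(p,np-q)$ are $\varepsilon/n^2$-regular. So Proposition 7 applies both to $W\subset W^+$ and to $(W^+)^\perp\subset W^\perp$.

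Inequality (9) remains true with $\alpha=0$, because its right side is nonnegative. It then says $\min f_{W^+}\ge\min f_W-K$. Applying this to the complementary pair and using Lemma 3(a) gives
$$\min f_{W^+}\le\min f_W+K .$$
Normalize $\det\hat\Gamma=1$. Put $\hat A=\hat\Gamma^{-1}$ and $L=f_W(\hat A)-f_{W^+}(\hat A)$. By (9),
$$(1+\alpha)L\le L+\min f_{W^+}-\min f_W+K\le L+2K .$$
Hence $L\le2K/\alpha$.

By (10), $(\hat\Sigma^{-1})_{qq}=1/\sigma_y(\hat A)=e^L/\sigma_y(I)$. Moreover, $np\,\sigma_y(I)$ is $\chi^2$ with $np-q+1\ge\varepsilon np$ degrees of freedom. Thus $(\hat\Sigma^{-1})_{qq}\le C$ except with probability $Ce^{-\theta p}$, for some $\theta>0$.

The law of $\hat\Sigma$ is orthogonally invariant. So the same bound holds for $u^T\hat\Sigma^{-1}u$, where $u$ is an independent uniform unit vector. For a small constant $\zeta>0$, the squared inner product of $u$ with a top eigenvector of $\hat\Sigma^{-1}$ exceeds $\zeta$ with probability at least $e^{-\theta p/2}$. Hence $\|\hat\Sigma^{-1}\|_{op}\le C/\zeta$ except with probability $Ce^{-\theta p/2}$.

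In scale-free form, this conclusion and its counterpart for the transposed data read
$$\|\hat\Sigma^{-1}\|_{op}\le C(\det\hat\Gamma)^{1/p},\qquad\|\hat\Gamma^{-1}\|_{op}\le C(\det\hat\Sigma)^{1/q}.$$
With $\det\hat\Gamma=1$, minimality gives $\det\hat\Sigma\le\det S$. Also $\|S\|_{op}\le C$ with probability at least $1-e^{-cp}$. So $\|\hat\Gamma^{-1}\|_{op}\le C$, and (1) gives $\|\hat\Sigma\|_{op}\le C$. Therefore $\kappa(\hat\Sigma)\le C$. By symmetry, $\kappa(\hat\Gamma)\le C$. ∎

## 5. Many samples

Constants are universal again. The next proof uses the concentration of a constrained minimizer, an idea of He and Cheng [8]. It bounds the Hessian by a Cheeger inequality, as in [6, 7]. Working on the Grassmannian allows $q$ to be as large as $np/2$.

**Proposition 9.** There are $C_0\ge2$ and $t_0>0$ such that, if $p\ge2$, $2q\le np$ and $nq\ge C_0p$, then
$$\mathbb P(\log\kappa(\hat\Gamma)>t)\le Ce^{Cp-cnqt^2}\quad(0<t\le t_0),\qquad R_n(p,q)\le C\sqrt{p/nq}.$$

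*Proof.* Let $M=np$ and $\mu=q/p$. Let $P$ be the projection onto $W$. A 1-Lipschitz function of $P$, in the Frobenius norm, deviates from its mean by more than $t$ with probability at most $Ce^{-cMt^2}$ [10, Chapter 5]. For a nonnegative function, the same holds around its root mean square.

**Step 1: the Hessian at the identity.** Let $\mathcal G$ be the set of $P$ such that
$$\|\tilde VP\|_F\le4\sqrt\mu\,\|V\|_F,\qquad\|P^\perp\tilde XP\|_F\ge c_1\sqrt\mu\,\|X\|_F\tag{12}$$
for all $p\times p$ matrices $V$ and all traceless symmetric $X$. We show that $\mathbb P(P\notin\mathcal G)\le Ce^{-cnq}$ for a universal $c_1>0$, if $C_0$ is large.

For a unit vector $u$, we have $\mathbb E\|(I_n\otimes u^T)P\|_F^2=\mu$. Concentration and a $\frac12$-net of size $5^p$ give the first bound in (12).

For a projection $E$ of rank $j\le p/2$, put $g_E=\|\tilde EP(I-\tilde E)\|_F$. Then
$$\mathbb Eg_E^2=n^2j(p-j)\frac{q(M-q)}{M(M-1)(M+2)}\ge\frac{j\mu}8 .$$
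So $g_E\ge\sqrt{j\mu}/4$ except with probability $Ce^{-cjnq}$. The rank-$j$ projections have a $\frac1{200}$-net in operator norm of size $C^{jp}$. The first bound in (12) gives $|g_E-g_{E'}|\le8\sqrt\mu\,\|E-E'\|_F$. A union bound therefore gives $g_E^2\ge j\mu/64$ for all $j\le p/2$ and all $E$.

Thus, in every orthonormal basis, the weighted graph in (2) has degrees at most $16\mu$ and edge expansion at least $\mu/64$. By Cheeger's inequality its spectral gap is at least $(\mu/64)^2/(32\mu)$. This is the second bound in (12).

**Step 2: a neighbourhood of the identity.** Let $\mathcal B=\{A:\det A=1,\ \|\log A\|_{op}\le\rho\}$, a compact geodesically convex set. For $A\in\mathcal B$, let $g=A^{1/2}$ and let $P_A$ project onto $\tilde gW$. The orthogonal complement of $\tilde gW$ is $\tilde g^{-1}W^\perp$. Hence, for $P\in\mathcal G$,
$$\|\tilde VP_A\|_F\le4e^\rho\sqrt\mu\,\|V\|_F,$$
$$\|P_A^\perp\tilde XP_A\|_F\ge e^{-\rho}\|P^\perp\tilde g^{-1}\tilde X\tilde gP\|_F\ge e^{-\rho}\big(c_1-4(e^\rho-1)\big)\sqrt\mu\,\|X\|_F .$$
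Fix a small universal $\rho$. Then $f_W$ is $c\mu$-strongly geodesically convex on $\mathcal B$.

Let $P'\in\mathcal G$ project onto another subspace $W'$. Since $\|P-P'\|_F=\sqrt2\|P^\perp P'\|_F$, the same comparison gives $\|P_A-P'_A\|_F\le e^\rho\|P-P'\|_F$. Writing $P_A-P'_A=P_A(P_A-P'_A)+(P_A-P'_A)P'_A$, we get
$$|\operatorname{tr}\tilde X(P_A-P'_A)|\le C\sqrt\mu\,\|X\|_F\|P-P'\|_F .$$
By Lemma 3, $f_W-f_{W'}$ is therefore $C\sqrt\mu\,\|P-P'\|_F$-Lipschitz on $\mathcal B$.

Let $e^{X(P)}$ minimize $f_W$ over $\mathcal B$. Adding the strong convexity inequalities at the two minimizers gives
$$\|X(P)-X(P')\|_F\le C\mu^{-1/2}\|P-P'\|_F .$$

**Step 3: concentration.** Fix a unit vector $u$. Extend $u^TX(P)u$ from $\mathcal G$ to all $P$ with the same Lipschitz constant. Concentration gives a number $b$ such that
$$\mathbb P\big(P\in\mathcal G,\ |u^TX(P)u-b|>s\big)\le Ce^{-cnqs^2}.$$
By $O(p)$-equivariance, the same $b$ works for every $u$. A $\frac14$-net gives $\|X-bI\|_{op}\le2s$ on $\mathcal G$, except with probability $C9^pe^{-cnqs^2}$. Since $\operatorname{tr}X=0$, this implies $\|X\|_{op}\le4s$.

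If $4s<\rho$, the constrained minimizer is interior, and hence global. Then $\log\kappa(\hat\Gamma)\le4s$. This proves the tail bound with $t_0=\rho/2$.

Integrate the tail up to $t_0$. By Proposition 5(a) and Cauchy–Schwarz, the remaining contribution to the risk is at most $CN^5e^{-cnq}$. This is at most $C/\sqrt{nq}$, because $N\le(nq)^2$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

Let $C_1$ be a large universal constant. If $n\le C_1/\varepsilon$, both claimed rates are bounded below in terms of $\varepsilon$, and Proposition 8 applies.

Otherwise, assume $p\le q$ by symmetry. Regularity gives $q\le(1-\varepsilon)np$. So $q_*=\min(q,np-q)\ge\varepsilon q$ and $nq_*\ge C_1p$. Proposition 9 for $(p,q_*)$, with Lemma 3(a), gives the bound for $\hat\Gamma$. (It is trivial if $p=1$.)

The singular values of $Y$ lie within $(1+\varepsilon/4)\sqrt q$ of $\sqrt{np}$ with probability at least $1-2e^{-\varepsilon^2q/32}$, by the standard Gaussian estimate. On this event $\log\kappa(S)\le C_\varepsilon\sqrt{q/np}$. Now use $\kappa(\hat\Sigma)\le\kappa(\hat\Gamma)\kappa(S)$. ∎

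### Proof of Theorem 1

**Step 1: reduced shapes.** Call $(p,q)$ *reduced* if $2q\le np$ and $2p\le nq$. In that case
$$\frac{p^2+q^2}N\le\frac12+\frac2{n^2}\le\frac{13}{18}.$$
So $\Delta+1\asymp N$, and we must show $R_n(p,q)\asymp\sqrt{p/nq}$.

The lower bound is Lemma 4. If $nq\ge C_0p$, the upper bound is Proposition 9. If $nq<C_0p$, it suffices to show $R_n(p,q)\le C$. There are two cases.

- If $n\ge C_0$, then $p>q$. Proposition 9 gives $R_n(q,p)\le C$ (this risk is zero if $q=1$), and Lemma 4 finishes.
- For the finitely many $n<C_0$, combine Propositions 8 and 5(a).

**Step 2: the castling chain.** If $2q>np$, replace $q$ by $np-q$. If $2p>nq$, replace $p$ by $nq-p$. Each move preserves $\Delta$ and decreases $p+q$. The dimensions stay nonnegative, since $q(np-q)=p^2-1+\Delta$. The moves alternate between the two coordinates. They end at a reduced shape or, since $\Delta\ge0$, at $\{0,1\}$.

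Reading backwards, $p$ and $q$ are consecutive terms, in some order, of a sequence with
$$d_{i+1}=nd_i-d_{i-1},\qquad nd_i/2\le d_{i+1}\le nd_i\qquad(i\ge1).$$
Here $(d_0,d_1)$ is reduced or equals $(0,1)$. For $i\ge1$, put $R_i=R_n(d_i,d_{i+1})$. By Lemma 3(a), this equals $R_n(d_i,d_{i-1})$ whenever $d_{i-1}>0$.

Step 1 covers $p=d_0$ and $p=d_1$, and shows $R_1\le C$. So let $p=d_j$ with $j\ge2$, and put
$$\xi=\frac{d_j}{\sqrt{\Delta+1}},\qquad\omega_i=\frac{nd_i}{d_{i-1}+1}\ge1 .$$
Since $d_2\ge\max(d_0,nd_1/2)$, we have $d_2^2\ge(\Delta+1)/2$. Thus $\xi\ge(3/2)^{j-2}/\sqrt2$, and $j\le C\log(1+\xi)$.

Geometric growth of the $d_i$ and telescoping give
$$\prod_{i=1}^{j-1}\frac{d_{i+1}}{d_{i-1}+1}\asymp\frac{d_j^2}{n(d_0+1)d_1}.$$
If $(d_0,d_1)$ is reduced, the right side has order $\xi^2$. Otherwise $\Delta=0$ and $d_j\ge n$, so it lies between $\xi$ and $\xi^2$. Consequently
$$\log\xi-C\le\sum_{i=1}^{j-1}\log\omega_i\le C\log(1+\xi).\tag{13}$$
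Lemma 4 gives $R_{i+1}\le R_i+2\log\omega_i+5$. Summing proves the upper bound $R_j\le C\log(1+\xi)$.

**Step 3: the errors accumulate.** Define the scale-invariant quantity
$$\mathcal V(B)=\log\tau(B)-\tau(\log B)\in[0,\log\kappa(B)].$$
For a shape $(p,q)$, put $\lambda(p,q)=-\mathbb E\min f_W/q$ and $h(p,q)=-\mathbb E\,\tau(\log S)$. Then $0\le\lambda(p,q)\le R_n(p,q)$ and $h(p,q)\ge0$.

Let $U_i$ be the $p\times q$ blocks of $U$. By (1), the likelihood equation for $\Gamma$ reads $\hat\Gamma=\frac pq\sum_iU_iH^{-1}U_i^T$. Taking traces gives $\tau(\hat\Gamma)=\tau(H^{-1})$. By the definition of $f_W$,
$$\tau(\log H)=\min f_W/q-\tau(\log\hat\Gamma).\tag{14}$$
Hence $\mathbb E\,\mathcal V(H^{-1})=\mathbb E\,\mathcal V(\hat\Gamma)-\lambda(p,q)$.

Let $M=np$ and $\psi_k=\mathbb E\log\chi_k^2$. In an eigenbasis of $H$, the ratio $\tau(H^{-1}S^{-1})/\tau(H^{-1})$ is a convex combination of the diagonal entries of $S^{-1}$. Given $H$, each of these has the law of $M/\chi^2_{M-q+1}$. Concavity of the logarithm and Bartlett's decomposition give
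$$\mathbb E\,\mathcal V(\hat\Sigma^{-1})-\mathbb E\,\mathcal V(H^{-1})\ge\frac1q\sum_{k=M-q+1}^M(\psi_k-\psi_{M-q+1})\ge\frac12\log\frac M{M-q+1}.$$
The last inequality holds because $\psi_k-\log k$ is increasing and $\log$ is concave.

Let $v_i$, $\lambda_i$, $h_i$ be the values of $\mathbb E\,\mathcal V(\hat\Gamma)$, $\lambda$, $h$ for the shape $(d_i,d_{i+1})$. By Lemma 3(a), $\mathbb E\,\mathcal V(\hat\Sigma^{-1})$ for this shape equals $v_{i+1}$. Therefore
$$v_{i+1}\ge v_i+\tfrac12\log\omega_i-\lambda_i.\tag{15}$$

It remains to bound $\lambda_i$. By (1) and (14),
$$\lambda(p,q)+h(p,q)=-\mathbb E\big[\tau(\log\hat\Gamma)+\tau(\log\hat\Sigma)\big],$$
which is symmetric in $p$ and $q$. By Lemma 3(a), $q\lambda(p,q)$ is unchanged by $q\mapsto np-q$. Also $d_{i+2}\ge(n^2/2-1)d_i\ge\frac72d_i$. Together these give
$$\lambda_{i+1}=\frac{d_i}{d_{i+2}}\,\lambda(d_{i+1},d_i)\le\frac27(\lambda_i+h_i),\qquad\lambda_1\le R_1\le C .$$

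With $M=nd_i$, we have $h_i\le\log M-\frac1M\sum_{k\le M}\psi_k$. This bound tends to 1 as $M\to\infty$, since $\psi_k=\log k+O(1/k)$. So the $\lambda_i$ are uniformly bounded, and there is a universal $i_0$ such that $\lambda_i\le\frac12$ for $i\ge i_0$.

For $i\ge2$ we have $\omega_i\ge\frac92d_{i-1}/(d_{i-1}+1)$. After enlarging $i_0$, we get $\omega_i\ge4$, and hence $\lambda_i\le\frac38\log\omega_i$, for $i\ge i_0$. Summing (15) and using (13),
$$R_j\ge v_j\ge\frac18\sum_{i=1}^{j-1}\log\omega_i-C\ge\frac18\log\xi-C .$$
Lemma 4 also gives $R_j\ge c\sqrt{d_j/(nd_{j-1})}\ge c/\sqrt2$. These two bounds imply $R_j\ge c\log(1+\xi)$. ∎

## References

1. R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.
2. Z. Chen and J. Dongarra, Condition numbers of Gaussian random matrices, *SIAM J. Matrix Anal. Appl.* 27 (2005), 603–620.
3. H. Derksen and V. Makam, Maximum likelihood estimation for matrix normal models via quiver representations, arXiv:2007.10206.
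4. H. Derksen, V. Makam and M. Walter, Maximum likelihood estimation for tensor normal models via castling transforms, *Forum Math. Sigma* 10 (2022). See also M. Drton, A. Grosdos and A. McCormack, Rational maximum likelihood estimators of Kronecker covariance matrices, arXiv:2401.08280.
5. M. Drton, S. Kuriki and P. Hoff, Existence and uniqueness of the Kronecker covariance MLE, arXiv:2003.06024.
6. C. Franks and A. Moitra, Rigorous guarantees for Tyler's M-estimator via quantum expansion, *COLT* 2020.
7. C. Franks, R. Oliveira, A. Ramachandran and M. Walter, Near optimal sample complexity for matrix and tensor normal models via geodesic convexity, arXiv:2110.07583.
8. H. He and G. Cheng, Tensor-normal maximum likelihood estimation at the operator-norm sample threshold, arXiv:2608.10488.
9. P. McCullagh, Marginal likelihood for parallel series, *Bernoulli* 14 (2008).
10. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.
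11. A. Wiesel, Geodesic convexity and covariance estimation, *IEEE Trans. Signal Process.* 60 (2012).
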